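# Theory of the band-gap shift in CdS films: Influence of random cubic–hexagonal stacking

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the band-gap shift produced by random cubic and hexagonal stacking in a polar semiconductor such as CdS. The model includes spontaneous polarization, band offsets, electron–hole attraction and arbitrary effective masses. We obtain the exponent of the absorption tail in closed form, with error bounds, for every hexagonal fraction between 0 and 1 and every domain length. It joins a 5/4-power law to the Franz–Keldysh law. For fine stacking and free pairs, the narrowing is exactly proportional to $[h(1-h)]^{2/5}$, where $h$ is the hexagonal fraction, so the gap has a single minimum during the transformation. We also bound the narrowing in terms of the resistivity when free carriers screen the fields.

## Introduction

The CdS window of a thin-film solar cell should conduct well and have a wide optical gap. Annealing lowers the resistivity of chemically deposited films, but it also lowers their gap. Tomás et al. [1] compared five atmospheres and found the best compromise in H₂+In at 250 °C. In Ar+S₂ the gap fell from 2.42 to 2.28 eV and then rose to 2.34 eV. Following Zelaya-Angel et al. [2], they associated the minimum with the cubic to hexagonal transition, and they left its mechanism open.

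Özsan et al. [3] and Lincot et al. [4] later connected a narrowing of about 0.1 eV with dense stacking faults. In GaN, spontaneous polarization is known to control the transition energies at such faults [5]. Recently, Phan and Auf der Maur [6] studied disordered GaN polytypes, including polarization, by numerical tight binding. The physical picture used here comes from these works.

The classical analytical theories of field-induced tails treat a uniform field [7], averages over locally uniform microfields [8], or Gaussian fields of charged impurities. For the last case, Shklovskii and Efros obtained an exponent proportional to the 5/4 power of the energy deficit by the optimal-fluctuation method [9]. That power and the associated 2/5 scaling are therefore known. The stacking field, however, is layered, bounded and non-Gaussian, and it can switch many times within a tunnelling length.

In this work we solve the stacking problem. We find the globally optimal fluctuation for every mass ratio and bound all corrections to it. To our knowledge, the resulting formulas (6) and (11) are new. Our results are statements about the model defined below. We report no new measurements.

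## Theoretical.

We set $\hbar=1$. Along the stacking axis, let $\eta(z)=1$ in hexagonal material and $\eta(z)=0$ in cubic material. We take $\eta$ to be a stationary Markov process with rates $h/\ell$ for $0\to1$ and $(1-h)/\ell$ for $1\to0$. Its mean is $h$ and its correlation length is $\ell$. We write

$$p=h(1-h),\qquad x=1-2h .$$

The mean polarization is assumed to be compensated at the grain surfaces. The remainder gives the electron a potential energy $V$, with

$$V'(z)=F(z)=f[\eta(z)-h],\qquad f=eP_0/\varepsilon>0,$$

where $P_0$ is the polarization difference between the phases. The pair Hamiltonian is

$$H=E_0+H_{\rm kin}-U(\mathbf r_c-\mathbf r_v)+V(z_c)-V(z_v)+\sum_{i=c,v}\delta_i[\eta(z_i)-h].\tag{1}$$

Here $c$ and $v$ label the electron and the hole. Their masses along $z$ are $m_c$ and $m_v$, with reduced mass $\mu$. The in-plane reduced mass is $\mu_\perp$. The band offsets give

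$$E_0=E_{\rm cub}+h\delta,\qquad \delta=\delta_c+\delta_v,\qquad \bar\delta=|\delta_c|+|\delta_v| .$$

We require $0\le U(\mathbf r)\le\gamma/|\mathbf r_\perp|$. This includes the Coulomb attraction $\gamma/|\mathbf r|$. We put $R=\mu_\perp\gamma^2/2$.

**Absorption and gap.** By Elliott's formula [10], the absorption $\alpha(E)$ is proportional to the averaged spectral density of $H$ for a pair created at a single point. We normalize it so that free pairs in a perfect crystal give $2\sqrt{(E-E_0)/\pi}$. Define

$$Q(\beta)=\beta^{3/2}\int e^{-\beta(E-E_0)}\alpha(E)\,dE,\qquad j(\Delta)=\Delta^{-3/2}\int_{-\infty}^{E_0-\Delta}\alpha(E)\,dE .$$

Up to a constant, $j$ compares the absorption below $E_0-\Delta$ with the perfect-crystal absorption up to $E_0+\Delta$. An optical gap requires a threshold, which we write as $e^{-s}$:

$$E_g=E_0-W_s,\qquad W_s=\sup\{\Delta>0:\ j(\Delta)\ge e^{-s}\}.\tag{2}$$

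We set $W_s=0$ if the set is empty.

**Path representation.** The Feynman–Kac formula holds for potentials of at most linear growth [11]. It expresses $Q$ as an average $\langle\cdot\rangle$ over an electron path and a hole path that leave the origin together and meet again at time $\beta$.

Their $z$ components $X(t),Y(t)$ form a *loop*: $X(0)=Y(0)=0$ and $X(\beta)=Y(\beta)$. The loop is Gaussian, with action

$$T=\tfrac12\int_0^\beta(m_c\dot X^2+m_v\dot Y^2)\,dt,$$

and is independent of the in-plane motion. Let $A_X(z)$ be the time for which $X\le z$, and put $G=A_X-A_Y$. Since $\int[V(Y)-V(X)]\,dt=\int FG\,dz$,

$$Q=\Big\langle \mathbb E\exp\Big\{\int FG\,dz+\int_0^\beta\big(U-\text{offset terms}\big)\,dt\Big\}\Big\rangle,\tag{3}$$

where $\mathbb E$ averages over stackings. The function $G$ has compact support, $|G|\le\beta$, and total variation at most $2\beta$.

**Stacking statistics.** With $y=f\ell u$, consider the matrix

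$$M(u)=\frac1\ell\begin{pmatrix}-h(1+y)&h\\ 1-h&-(1-h)(1-y)\end{pmatrix}.$$

It is the Markov generator plus $uF$, and it is self-adjoint for the weights $(1-h,h)$. Its largest eigenvalue is

$$\Lambda(u)=\frac{xy-1+\sqrt{1-2xy+y^2}}{2\ell}.\tag{4}$$

This function is convex and nonnegative, with $\Lambda(0)=0$. The quantity $\lambda=\ell\Lambda$ satisfies

$$\lambda^2+\lambda=xy\lambda+py^2.\tag{5}$$

For fixed $\lambda$, the root $y$ with the sign of $x$ has the smaller modulus. Hence, for $u\ge0$, the increasing function $\Lambda_*(u)=\max\{\Lambda(u),\Lambda(-u)\}$ is given by (4) with $x$ replaced by $|x|$.

## Results and discussion.

We begin with the Laplace transform of the spectrum, from which the gap will follow.

**Result 1.** *Let $0<h<1$ and define*

$$\boxed{S(\beta)=\frac1{8\mu}\int_0^\beta\Lambda_*(u)^2\,du}\tag{6}$$

*together with*

$$K=\frac{f\ell}{2\sqrt p},\qquad b=\frac{L\beta^{3/2}}{\sqrt\mu},\qquad L=\max_{|u|\le\beta}|\Lambda'(u)| .$$

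*For all masses and all $\beta>0$,*

$$-b-\beta(K+\bar\delta)\le\ln Q-S\le b+\beta(\bar\delta+4R)+\ln(2+34\beta R).\tag{7}$$

At large $\beta$, $S$ grows as $\beta^3$, whereas the error is $O(\beta^{3/2})$.

*Proof.* Put $\Phi(X,Y)=\int\Lambda(G(z))\,dz$ and $P(\beta)=\langle e^\Phi\rangle$.

*(a) Average over stackings.* We claim that

$$\Phi-\beta K\le\ln\mathbb E\,e^{\int FG\,dz}\le\Phi.\tag{8}$$

Suppose first that $G$ takes values $u_i$ on consecutive intervals of lengths $d_i$. The expectation is then the weighted scalar product $(\mathbf 1,\prod_i e^{d_iM(u_i)}\mathbf 1)$. Each factor has norm $e^{d_i\Lambda(u_i)}$, which gives the upper bound.

The positive eigenvector of $M(u)$ is $(1,e^{\theta(u)})$, where

$$e^\theta=\frac{y-x+\sqrt{(y-x)^2+4p}}{2h},\qquad \theta(0)=0,\qquad \frac{d\theta}{du}=\frac{f\ell}{\sqrt{(y-x)^2+4p}}\le K .$$

The matrices $e^{dM}$ have nonnegative entries, and componentwise

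$$(1,e^{\theta_1})\ge e^{-(\theta_2-\theta_1)_+}(1,e^{\theta_2}).$$

Apply this inequality at each jump of $G$. Since $\theta(G)$ starts and ends at zero, the total loss in the exponent is half its variation, which is at most $\beta K$. For general $G$, approximate in $L^1$ by step functions of no greater variation.

*(b) The optimal loop.* The central step is the identity

$$\max_{\rm loops}(\Phi-T)=S.\tag{9}$$

Take a loop of finite action. The function $G$ vanishes outside its range. Because the loop is closed, it meets almost every level inside its range at least twice. Changing variables, with multiplicity, gives

$$\Phi\le\tfrac12\int_0^\beta\Lambda(G(X))|\dot X|\,dt+\tfrac12\int_0^\beta\Lambda(G(Y))|\dot Y|\,dt .$$

Now $\frac12\Lambda|\dot X|\le\frac12m_c\dot X^2+\Lambda^2/(8m_c)$, and likewise for $Y$. To obtain $\Phi-T\le S$, it therefore suffices to prove

$$\int_{\{\dot X\ne0\}}\Lambda(G(X(t)))^2\,dt\le\int_0^\beta\Lambda_*^2\,du\tag{10}$$

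and its counterpart for $Y$.

Let $q(u)$, $0<u<\beta$, be the increasing rearrangement of $X$. At most countably many levels are occupied for a positive time, and $\dot X=0$ almost everywhere on them. At every other level, $A_X(q(u))=u$. Thus the left side of (10) is at most

$$\int_0^\beta\Lambda(u-g(u))^2\,du,\qquad g=A_Y\circ q .$$

The function $g$ is nondecreasing, with values in $[0,\beta]$. The identity $g(u)=\int_0^\beta\mathbf 1\{g(u)>v\}\,dv$ exhibits it as an average of steps $\beta\,\mathbf 1\{u>u_0\}$. Since $\Lambda^2$ is convex, the last integral is at most

$$\max_{0\le u_0\le\beta}\Big[\int_0^{u_0}\Lambda(u)^2du+\int_0^{\beta-u_0}\Lambda(-u)^2du\Big]\le\int_0^\beta\Lambda_*^2\,du .$$

The final inequality holds because $\Lambda_*$ increases. This proves (10). The argument for $Y$ is the same with the sign of $G$ reversed.

To attain equality when $x\ge0$, take

$$\dot X=-\frac{\Lambda_*(\beta-2t)}{2m_c},\qquad \dot Y=\frac{\Lambda_*(\beta-2t)}{2m_v}\qquad(0\le t\le\beta/2),$$

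and let both particles retrace their paths. Then $G=\beta-2t$ at both $X(t)$ and $Y(t)$, so $\Phi=2S$ and $T=S$. For $x<0$, reflect the loop. This proves (9).

*(c) Fluctuations of the loop.* Since $\int|A_X-A_{X'}|\,dz\le\int|X-X'|\,dt$,

$$|\Phi(X,Y)-\Phi(X',Y')|\le L\int_0^\beta\big(|X-X'|+|Y-Y'|\big)\,dt .$$

The Gaussian loop has $\langle X(t)^2\rangle\le t/m_c$ and $\langle Y(t)^2\rangle\le t/m_v$. Adding it to any other loop, even a dependent one, therefore changes $\Phi$ on average by at most

$$\tfrac23L\beta^{3/2}\big(m_c^{-1/2}+m_v^{-1/2}\big)\le b .$$

Shifting the Gaussian measure by the optimal loop and applying Jensen's inequality gives $\ln P\ge S-b$.

For the upper bound we use the Boué–Dupuis formula [12]. For standard Brownian motion $B$ and bounded measurable $\Psi$, it states that

$$\ln\langle e^{\Psi(B)}\rangle=\sup_v\Big\langle\Psi\Big(B+\int_0^\cdot v\,dt\Big)-\tfrac12\int_0^\beta|v|^2dt\Big\rangle,$$

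where $v$ runs over progressively measurable square-integrable drifts.

Our loop is obtained from $(B_1/\sqrt{m_c},B_2/\sqrt{m_v})$ by subtracting the multiple of $(m_vt,-m_ct)$ that closes it. This is an orthogonal projection for the action, so it maps a drift to a loop with $T\le\frac12\int|v|^2dt$. Take $\Psi=\min(\Phi,N)$, use (9), and let $N\to\infty$. We obtain $\ln P\le S+b$.

*(d) Offsets and attraction.* The offsets change the exponent in (3) by at most $\beta\bar\delta$. The attraction can only increase $Q$.

Replacing $U$ by $\gamma/|\mathbf r_\perp|$ makes the in-plane average factor out. That factor is given by the spectrum of the two-dimensional exciton [13]:

$$\beta\sum_{n\ge0}\frac{4R\,e^{\beta R/(n+1/2)^2}}{(n+1/2)^3}+\beta\int_0^\infty\frac{2e^{-\beta E}\,dE}{1+e^{-2\pi\sqrt{R/E}}}\le(2+34\beta R)e^{4\beta R},$$

since $28\zeta(3)<34$. Together with (8) and $|\ln P-S|\le b$, this proves (7). ∎

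We now pass to the absorption edge. Let $I(\Delta)=\max_\beta[\beta\Delta-S(\beta)]$. The maximizer satisfies $\Lambda_*(\beta)=\sqrt{8\mu\Delta}$. Solving (5) for $y$ gives

$$\boxed{I(\Delta)=\int_0^\Delta\frac{d\Delta'}{E_U(\Delta')},\qquad E_U(\Delta)=f\ell\,\frac{|1-2h|\lambda+\sqrt{\lambda^2+4h(1-h)\lambda}}{2\lambda(1+\lambda)}}\tag{11}$$

with $\lambda=\ell\sqrt{8\mu\Delta}$. The quantity $E_U$ plays the role of a local Urbach energy.

**Result 2.** *Let $h$ lie in a fixed compact subinterval of $(0,1)$, and put*

$$\chi(\Delta)=I(\Delta)^{-1/2}+\frac{K+\bar\delta+R}{\Delta}.$$

*As $\chi\to0$, uniformly in all other parameters,*

$$\ln j(\Delta)=-I(\Delta)\,[1+O(\sqrt\chi)].\tag{12}$$

*Likewise, with $\chi$ evaluated at $\Delta_s=I^{-1}(s)$,*

$$W_s=\Delta_s\,[1+O(\sqrt\chi)].\tag{13}$$

*Proof.* The ratio $u\Lambda_*'/\Lambda_*$ is at least 1 by convexity. By (4), it is continuous and tends to 2 as $y\to0$ and to 1 as $y\to\infty$, uniformly for the allowed $h$. It is therefore bounded by a constant $k$. Below, $c$ and $C$ are positive constants depending only on $k$.

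Choose $\beta_0$ with $S'(\beta_0)=\Delta$, and put $a=\beta_0\Delta$ and $\sigma(\omega)=S(\omega\beta_0)/a$. Then

$$\sigma'(1)=1,\qquad I=a[1-\sigma(1)],\qquad \tfrac23a\le I\le a,\qquad c\le\sigma''\le C\ \text{ on }[1,2].$$

Convexity also gives $L\le\Lambda_*(2\beta)/\beta$, so $b\le C\sqrt a$ for $\beta_0\le\beta\le2\beta_0$. With $w=(E_0-E)/\Delta$, Result 1 becomes

$$\Big|\ln\Big(\Delta^{-3/2}\int e^{\omega aw}\alpha\,dE\Big)-a\sigma(\omega)\Big|\le C\chi a\qquad(1\le\omega\le2).\tag{14}$$

Taking $\omega=1$ and keeping only $w\ge1$ gives $\ln j\le-I+C\chi a$.

For the lower bound, consider the probability measure proportional to $e^{(1+\epsilon)aw}\alpha\,dE$. Apply Markov's inequality to $e^{-\epsilon aw}$ and $e^{\epsilon aw}$, using (14). Each of the events $w<1$ and $w>\sigma'(1+2\epsilon)$ then has probability at most

$$\exp\big[-a\big(\tfrac12c\epsilon^2-2C\chi\big)\big].$$

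For $\epsilon$ a sufficiently large fixed multiple of $\sqrt\chi$, this is below $1/4$. At least half the probability therefore lies in $1\le w\le\sigma'(1+2\epsilon)$, and

$$\ln j\ge a\big[\sigma(1+\epsilon)-(1+\epsilon)\sigma'(1+2\epsilon)-C\chi\big]-\ln2=-I-O(a\sqrt\chi).$$

This proves (12). Finally, $j$ is decreasing and $d\ln I/d\ln\Delta=a/I$ lies in $[1,3/2]$. Inverting (12) gives (13). ∎

Formula (11) has two simple limits. With $D=2h(1-h)f^2\ell$,

$$I\simeq\frac45\Big(\frac{32\mu}{D^2}\Big)^{1/4}\Delta^{5/4}\quad(\lambda\ll p),\qquad I\simeq\frac{4\sqrt{2\mu}\,\Delta^{3/2}}{3f\max(h,1-h)}\quad(\lambda\gg1).$$

The first has the Shklovskii–Efros power, with the exact coefficient for planar disorder. The second is the Franz–Keldysh law for the stronger of the two local fields. Equation (11) gives the whole crossover.

In either pure phase, $F=0$ and there is no absorption below $E_0-4R$. Under the conditions of Result 2, $\Delta_s\gg R+\bar\delta$, so the mixed film has a smaller gap than both pure phases. A complete transformation must then produce narrowing followed by widening.

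For fine stacking we can give the entire curve at every threshold. We define the *fine-stacking model* by replacing $F$ with Gaussian white noise of the same integrated covariance $D$. We keep the offsets only in $E_0$ and set $U=0$.

**Result 3.** *In the fine-stacking model at fixed $f^2\ell$, for every real $s$ and all $0\le h\le1$,*

$$\boxed{E_g(h)=E_{\rm cub}+h\delta-B_s\,[4h(1-h)]^{2/5}}\tag{15}$$

*where $B_s>0$ does not depend on $h$. As $s\to\infty$,*

$$B_s=\Big(\frac{5s}{4}\Big)^{4/5}\Big(\frac{f^4\ell^2}{128\mu}\Big)^{1/5}\big[1+O(s^{-1/4})\big].$$

*The gap has exactly one minimum. It lies strictly between the pure phases, at the solution of*

$$\frac{1-2h}{[4h(1-h)]^{3/5}}=\frac{5\delta}{8B_s}.\tag{16}$$

*Proof.* The Gaussian average gives $Q=P$ with $\Lambda(u)=Du^2/2$. The proofs of Results 1 and 2 apply with $K=\bar\delta=R=0$ and $k=2$. They give

$$S=\frac{D^2\beta^5}{160\mu},\qquad \Delta_s=\Big(\frac{5s}{4}\Big)^{4/5}\Big(\frac{D^2}{32\mu}\Big)^{1/5}.$$

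Rescale time by $\beta$ and length by $\sqrt{\beta/\mu}$. Then $Q$ depends only on $D^2\beta^5/\mu$ and the mass ratio. By uniqueness of the Laplace transform, $j$ depends only on $\Delta/(D^2/\mu)^{1/5}$ and that ratio.

By (12), there is absorption below $E_0$, so $j$ decreases from infinity to zero. Hence $W_s$ is a positive finite multiple of $(D^2/\mu)^{1/5}$. This proves (15), and (13) gives the asymptotic value of $B_s$.

The right side of (15) is strictly convex, with slopes $-\infty$ at $h=0$ and $+\infty$ at $h=1$. Setting its derivative to zero gives (16). ∎

Thus, in this model, the minimum exists however weak the polarization is and whichever pure phase has the larger gap.

In hexagonal CdS the hole mass along the axis is about $5m_0$, against $0.2m_0$ for the electron [14]. In the heavy-hole limit the problem reduces exactly to a hydrogen atom with a time-dependent charge, and the fluctuation error becomes logarithmic.

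**Result 4.** *Let $m_v=\infty$, and let $r(u)$ be the modulus of a standard three-dimensional Brownian bridge of duration $\beta$. Then*

$$P=\frac1\beta\int_0^\beta d\tau\,\Big\langle\exp\int_0^\beta\frac{Z_\tau(u)}{r(u)}\,du\Big\rangle,\qquad Z_\tau(u)=\frac{\Lambda(u-\beta\mathbf 1\{u>\tau\})}{2\sqrt\mu}.\tag{17}$$

*If $n=2\beta S'(\beta)\ge2$, then*

$$-\ln n-4\le\ln P-S\le\tfrac32\ln n+3.\tag{18}$$

*These bounds may replace $\mp b$ in (7).*

*Proof.* Now $Y=0$ and $\sqrt\mu X$ is a Brownian bridge. With $\tau=A_X(0)$,

$$\Phi=\int_0^\beta\Lambda(u-\beta\mathbf 1\{u>\tau\})\,dq(u).$$

We use two known identities. First, a Brownian bridge has the law of a Brownian excursion shifted cyclically at an independent uniform time, minus its value at that time [15]. Hence $\tau$ is uniform and independent of $q-q(0)$. Second, by Jeulin's identity [16], the increasing rearrangement of the excursion has the law of the process $\frac12\int_0^u dv/r(v)$. Together these give (17).

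The average in (17) equals $(2\pi\beta)^{3/2}$ times the origin-to-origin imaginary-time propagator of $-\frac12\nabla^2-Z_\tau(u)/r$. The instantaneous ground-state energy is $-Z_\tau^2/2$, and $\frac12\int Z_\tau^2\,du\le S$ as in step (b). Put $Z_*=\Lambda_*(\beta)/(2\sqrt\mu)$ and $t_0=Z_*^{-2}=\beta/n$.

For the upper bound, raise the charge to $Z_*$ on the first and last intervals of length $t_0$. The propagator between them has $L^2$ norm at most $e^S$. By the Cauchy–Schwarz inequality,

$$P\le(2\pi\beta)^{3/2}e^S\,\mathcal K(2t_0),$$

where $\mathcal K(t)$ is the heat kernel at the origin for constant charge $Z_*$. The hydrogen bound states and the Sommerfeld factor [10], with $v/(1-e^{-v})\le1+v$, give

$$\mathcal K(t)\le\frac{\zeta(3)Z_*^3}{\pi}e^{tZ_*^2/2}+(2\pi t)^{-3/2}+\frac{Z_*}{\pi t}.$$

Thus $\mathcal K(2t_0)<1.23Z_*^3$ and $P<20n^{3/2}e^S$.

For the lower bound, let $Z(u)$ be nondecreasing and put

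$$\psi=(2\pi u)^{-3/2}\exp\Big[-\frac{r^2}{2u}-Z(u)r+\frac12\int_0^uZ^2\,dv\Big].$$

Direct differentiation gives

$$\big(\partial_u-\tfrac12\nabla^2-Z/r\big)\psi=-r\,(Z'+Z/u)\,\psi\le0 .$$

By Duhamel's formula, $\psi$ lies below the propagator from the origin. Apply this from both ends of $[0,\beta]$ toward $\tau$. The average in (17) is then at least

$$e^{\frac12\int Z_\tau^2du}\,\big\langle e^{-2Z_*r(\tau)}\big\rangle .$$

Keep only $\tau>\beta-t_0$ if $x\ge0$, and only $\tau<t_0$ otherwise. This range has weight $1/n$. On it, $\frac12\int Z_\tau^2du\ge S-\frac12$ and $\langle r(\tau)\rangle\le\sqrt{8t_0/\pi}$. Jensen's inequality gives $P\ge n^{-1}e^{S-4}$. ∎

We turn next to the resistivity $\rho$. The treatments in [1] were ranked by

$$\xi=\frac{\rho_0-\rho}{\Delta E_g},$$

where $\rho_0=2.3\times10^7\ \Omega\,$cm and $\Delta E_g$ is the loss of gap from the as-grown film. All the minimum resistivities reported there are below $10^{-4}\rho_0$, and the best values of $\xi$ are essentially $\rho_0/\Delta E_g$ (Table I). That ranking is therefore decided by the gap shift. In the present model, resistivity affects the shift itself through screening.

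**Result 5.** *In the fine-stacking model, let the polarization charges be screened linearly with inverse length $\kappa$. For $s\ge1/2$,*

$$W_s\le\sqrt{(1+e^{-2})\,sD/\kappa}\le1.07\sqrt{sD}\,(\varepsilon D_n\rho)^{1/4}.\tag{19}$$

*Here $D_n$ is the carrier diffusion constant, $\rho$ is the resistivity inside the grain, and we use the Einstein relation $1/\rho=\varepsilon\kappa^2D_n$.*

*Proof.* The screened Poisson equation makes $V$ a Gaussian process with spectral density $Dk^2/(k^2+\kappa^2)^2$. Its covariance is

$$\frac{D}{4\kappa}(1-\kappa|z|)e^{-\kappa|z|},$$

whose minimum is at $\kappa|z|=2$. Every difference $V(z)-V(z')$ thus has variance at most $v=(1+e^{-2})D/(2\kappa)$.

Equation (3) gives $Q\le e^{v\beta^2/2}$. Markov's inequality at $\beta=\Delta/v$ then gives

$$j(\Delta)\le(\Delta^2/v)^{-3/2}e^{-\Delta^2/(2v)} .$$

This is below $e^{-s}$ whenever $\Delta^2>2vs$. ∎

For this mechanism, adding carriers lowers both the resistivity and the ceiling on the narrowing. The bound does not include the random fields of the donors themselves, or band filling.

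Finally, we compare with experiment. Equation (15) has the narrowing–widening shape seen in Ar+S₂ [1,2]. It also agrees qualitatively with the high gaps of pure cubic and hexagonal films and the lower gap of faulted films [4]. The films annealed in H₂, H₂+In and air narrowed without a detected phase change [1]. The model can account for them only if they developed faults without completing the transformation, which those data do not establish.

For a sense of scale, take the illustrative values $h=1/2$, $\ell=1$ nm, $\mu=0.2m_0$, $\varepsilon=9\varepsilon_0$ and $s=3$. Equation (11) gives $\Delta_s=0.14$ eV for $P_0\approx0.012$ C/m², about half the magnitude measured in GaN [5]. This is only an order-of-magnitude estimate. The parameter $\chi$ is not small at these values, and [1] used a photoacoustic inflection point rather than the threshold (2). A quantitative test needs $h$, $\ell$ and the weak absorption tail measured on the same film.

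In summary, the absorption tail and gap shift of a randomly stacked polar semiconductor are governed by the single function (6), for any mass ratio and with bounded corrections from offsets and excitons. For fine stacking the gap follows the 2/5 law (15) and has a unique minimum. Within the model, the gap is preserved by keeping the stacking close to either pure phase or by screening the polarization with free carriers.

## References

1. S. A. Tomás, O. Vigil, J. J. Alvarado-Gil, R. Lozada-Morales, O. Zelaya-Angel, H. Vargas and A. Ferreira da Silva, arXiv:cond-mat/9501125 (1995).
2. O. Zelaya-Angel et al., Appl. Phys. Lett. **64**, 291 (1994).
3. M. E. Özsan et al., J. Mater. Sci.: Mater. Electron. **7**, 119 (1996).
4. D. Lincot et al., J. Phys. Chem. B **101**, 2174 (1997).
5. J. Lähnemann et al., J. Phys. D **47**, 423001 (2014); arXiv:1405.1261.
6. A.-L. Phan and M. Auf der Maur, *Long-period wurtzite-zincblende GaN polytypes as one-dimensional alloys: Impacts of stacking disorder on electronic structure and optical transitions*, preprint (2026).
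7. W. Franz, Z. Naturforsch. A **13**, 484 (1958); L. V. Keldysh, Sov. Phys. JETP **7**, 788 (1958).
8. J. D. Dow and D. Redfield, Phys. Rev. B **5**, 594 (1972).
9. B. I. Shklovskii and A. L. Efros, *Electronic Properties of Doped Semiconductors* (Springer, 1984); A. L. Efros, Usp. Fiz. Nauk **111**, 451 (1973).
10. R. J. Elliott, Phys. Rev. **108**, 1384 (1957).
11. K. Broderix, H. Leschke and P. Müller, J. Funct. Anal. **212**, 287 (2004).
12. M. Boué and P. Dupuis, Ann. Probab. **26**, 1641 (1998).
13. M. Shinada and S. Sugano, J. Phys. Soc. Jpn. **21**, 1936 (1966).
14. J. J. Hopfield and D. G. Thomas, Phys. Rev. **122**, 35 (1961).
15. W. Vervaat, Ann. Probab. **7**, 143 (1979); P. Biane, Ann. Inst. H. Poincaré Probab. Statist. **22**, 1 (1986).
16. T. Jeulin, in *Grossissements de filtrations: exemples et applications*, Lecture Notes in Mathematics **1118** (Springer, 1985); D. Aldous, G. Miermont and J. Pitman, Probab. Theory Relat. Fields **129**, 182 (2004).

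**TABLE I.** Best figures of merit reported in [1], compared with $\rho_0/\Delta E_g$. The last two columns are in units of $10^8\ \Omega\,$cm/eV.

| Annealing | Temperature (°C) | $\Delta E_g$ (eV) | Reported $\xi$ | $\rho_0/\Delta E_g$ |
|---|---|---|---|---|
| air | 300 | 0.15 | 1.53 | 1.53 |
| Ar+S₂ | 296 | 0.13 | 1.76 | 1.77 |
| Ar | 447 | 0.11 | 2.09 | 2.09 |
| H₂ | 300 | 0.05 | 4.59 | 4.60 |
| H₂+In | 250 | 0.05 | 4.60 | 4.60 |
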